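\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\pf}{{\bf Proof}.\ }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\En}{\mathsf{E}}

\begin{document}
\title{Arithmetic progressions and sumsets along sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a graph with average degree $D$ on a set $A$ of $n$ numbers, and suppose that $|A+_GA|\leq KD$. We show that for large $n$ the set $A$ contains a $k$-term arithmetic progression as soon as $G$ has $n^{2-\theta}$ edges, where $\theta=\theta(K,k)>0$. We also construct progression-free examples with $D\geq n^{c/\log\log n}$.
\end{abstract}

\maketitle

\section{Introduction}

The theorems of Szemer\'edi \cite{SZ} and Freiman \cite{FR} together show that a large set with a small sumset contains long arithmetic progressions. Balog and Szemer\'edi \cite{BSZ} found that it is enough to control a positive proportion of the sums. For a simple graph $G$ whose vertices are the elements of a finite set of numbers $A$, write
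\[
A+_GA=\{a+b: ab\in E(G)\}.
\]
Solymosi \cite{SO} gave a combinatorial proof of the following form of their result.

\begin{theorem}\label{old}\cite{BSZ,SO}
Fix $c,K>0$ and $k\geq3$. If $n=|A|$ is large enough, $G$ has at least $cn^2$ edges, and $|A+_GA|\leq Kn$, then there is a $k$-term arithmetic progression in $A$.
\end{theorem}

Our aim is to replace the $cn^2$ edges by $n^{2-\theta}$ edges. Throughout, numbers can be elements of any torsion-free abelian group, progressions have nonzero difference, and logarithms are to base $2$.

Let $N_k(\delta)$ be the least $N$ such that every subset of $\{1,\ldots,N\}$ with at least $\delta N$ elements contains a $k$-term progression. Ruzsa \cite{RU} transferred bounds on $N_k$ to sets with small sumsets. His argument extends to graphs through Gowers' version of the Balog--Szemer\'edi theorem \cite{GO}; see Fox and Pohoata \cite{FP}. Refinements for $k=3$ are due to Sanders \cite{SA1} and Henriot \cite{HE}. It is now known that
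\begin{equation}\label{qp}
\log N_k(\delta)\leq \bigl(\log(4/\delta)\bigr)^{O_k(1)}.
\end{equation}
This was proved by Kelley and Meka \cite{KM} for $k=3$, and in a recent preprint of OpenAI \cite{OA} for every $k$. Thus for fixed $K$ one can take $c=\exp(-(\log n)^{\varepsilon_k})$ in Theorem~\ref{old}, with some $\varepsilon_k>0$. These methods cannot reach polynomially sparse graphs. They pass to a subset of $A$ whose doubling constant is bounded by a power of $K/c$, and Behrend's progression-free sets \cite{BE} have doubling constant $\exp(O(\sqrt{\log n}))$.

The $n$ most popular sums of a Behrend set already account for $n^{2-o(1)}$ pairs, so for sparse graphs the sumset should not be compared with $n$. The natural unit is the average degree $D=2|E(G)|/n$. We always have $|A+_GA|\geq D$, and for dense graphs $D$ and $n$ have the same order. For $K\geq1$ put
\[
\Gamma=\Gamma_k(K)=(\log 2K)^2\,\log N_k\bigl(2^{-11}K^{-2}\bigr).
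\]
The letter $C$ denotes a large absolute constant, not necessarily the same in different statements.

\begin{theorem}\label{main}
Let $k\geq3$ and $K\geq1$. Let $G$ be a graph with average degree $D>0$ on a set $A$ of $n$ numbers. If
\[
|A+_GA|\leq KD\qquad\text{and}\qquad D\geq (2Kn/D)^{C\Gamma},
\]
then $A$ contains a $k$-term arithmetic progression. In fact it contains at least $nD\,(2Kn/D)^{-C\Gamma}$ of them.
\end{theorem}

In particular, for fixed $K$ and large $n$ it is enough that $G$ has $n^{2-\theta}$ edges, where $\theta=1/(3C\Gamma)$. If $G$ has $cn^2$ edges, then the threshold for $n$ is polynomial in $1/c$, where the earlier methods give a quasipolynomial. By (\ref{qp}) we have $\Gamma\leq(\log 4K)^{O_k(1)}$, and Raghavan's bound \cite{RA} gives $\Gamma_3(K)\leq(\log K)^{8+o(1)}$. Taking $K/c$ in place of $K$, we recover Theorem~\ref{old} with its quasipolynomial threshold. We use (\ref{qp}) only to estimate $\Gamma$; none of the proofs depends on it.

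If the sums along $G$ have additive structure of their own, then $G$ can be arbitrarily sparse.

\begin{theorem}\label{structured}
Let $k\geq3$ and $K\geq1$, and let $G$ be a graph on $A$ with average degree $D>0$. Suppose that $A+_GA\subseteq S$, where $|S|\leq KD$ and $|S+S|\leq\sigma|S|$. If $D\geq(2K\sigma)^{C\Gamma}$, then $A$ contains a $k$-term arithmetic progression.
\end{theorem}

The next result shows how far the two conditions on $D$ are necessary.

\begin{theorem}\label{example}
Let $k\geq3$ and $h=\lceil\log k\rceil-1$. There are $c_k,K_k>0$ with the following property. For every $K\geq K_k$ and every integer $d\geq\log K$ there are a set $A$ of $n$ integers with no $k$-term progression, a graph $G$ on $A$ with average degree $D$, and a set $S\supseteq A+_GA$, such that
\[
|S|\leq KD,\qquad |S+S|\leq 20^d|S|,\qquad n/D\leq d^d,\qquad D\geq 2^{c_kd(\log K)^h}\geq2^d.
\]
\end{theorem}

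So for large $K$ the best exponent in Theorem~\ref{structured} lies between two powers of $\log K$. In these examples $d\leq\log n$ and $2Kn/D\leq d^{2d}$, hence
\[
D\geq(2Kn/D)^{c_k(\log K)^h/(2\log\log n)}.
\]
Thus the exponent in Theorem~\ref{main} has the right form too, apart from a factor $\log\log n$. We have not been able to remove this factor. For fixed large $K$ it leaves the critical degree somewhere between $n^{\Omega(1/\log\log n)}$ and $n^{1-\theta}$.

\section{Almost-periods and their multiples}

The proofs rest on the sampling method of Croot and Sisask \cite{CS}. Their $L^2$ lemma can itself be used to get a power saving, although we have not seen this recorded. The resulting $\theta$ is a negative power of $N_k$, while ours is a negative power of $\log N_k$. To get this we need a long progression of almost-periods at a small cost. The usual route, through Chang's lemma and Bohr sets as in \cite{SA2}, loses the logarithm of the rank in the exponent, and we cannot afford that. Lemmas~\ref{chain} and~\ref{multiples} take its place.

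We use the Pl\"unnecke--Ruzsa inequality \cite{TV}: if $|X+Y|\leq\kappa|X|$, then $|iY-jY|\leq\kappa^{i+j}|X|$ for all $i,j\geq0$. Here $iY$ is the $i$-fold sumset. Norms of functions are taken with respect to counting measure, and $\|\xi\|$ is the distance of a real number $\xi$ from the nearest integer.

The \emph{energy} $\En(A,S)$ is the number of solutions of $a-a'=s-s'$ with $a,a'\in A$ and $s,s'\in S$. With
\[
f(x)=f_{A,S}(x)=\frac{|\{s\in S:x+s\in A\}|}{|S|}
\]
we have $\sum f=|A|$ and $\En(A,S)=|S|^2\sum f^2$. Our first lemma is a dependent random choice argument of the kind used in \cite{GO,KM}.

\begin{lemma}\label{sift}
Suppose that $|S+S|\leq\sigma|S|$ and $\En(A,S)\geq8\tau|A||S|^2>0$. Let $F=\{x:f(x)\geq\tau\}$. There are sets $Z\subseteq A$ and $W\subseteq S$ with $|Z|\geq\tau|A|$ and $|W|\geq\tau\sigma^{-2}|S|$, such that $z-w\in F$ for at least half of the pairs $(z,w)\in Z\times W$.
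\end{lemma}

\pf Put $A_t=A\cap(A-t)$ and $S_t=S\cap(S-t)$. The energy $\En=\En(A,S)$ counts the triples $(x,s,s')$ with $s,s'\in S$ and $x+s,x+s'\in A$. The substitution $t=s'-s$, $z=x+s$, $w=s$ identifies them with the triples $(t,z,w)$, where $z\in A_t$ and $w\in S_t$. Note that $x=z-w$.

Each of the conditions
\[
|A_t|<\tau|A|,\qquad |S_t|<\tau\sigma^{-2}|S|,\qquad x\notin F
\]
holds for at most $\tau|A||S|^2\leq\En/8$ triples. For the first we use $\sum_t|S_t|=|S|^2$, for the second $|S-S|\leq\sigma^2|S|$, and for the third $\sum_{x\notin F}f(x)^2\leq\tau|A|$. The values of $t$ satisfying neither of the first two conditions therefore carry at least $3\En/4$ triples. For one such $t$, at most a sixth of its triples have $x\notin F$. Take $Z=A_t$ and $W=S_t$. \eop

Next we sample a high power of a convolution. Hosseini, Kelley and Lovett \cite{HKL} sample the exponential of a convolution with the same quadratic number of points; see also Fei \cite{FE} for a related saving.

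\begin{lemma}\label{periods}
Let $F,Z,W$ be nonempty finite sets, and let $p$ be a positive integer with $|F|\leq2^p|Z|$. Suppose that the function
\[
g(x)=\frac1{|W|}\sum_{w\in W}1_F(x-w)
\]
has average at least $1/2$ on $Z$. Put $\psi=g^p$ and $\ell=10^5p^2$. Then
\begin{equation}\label{moments}
4^{-p}|Z|\leq\|\psi\|_2^2\leq\sum g^{2p-1}\leq8\|\psi\|_2^2,
\end{equation}
and there is a set $T\subseteq W$ with $|T|\geq\frac12\bigl(|W|/|W-W|\bigr)^\ell|W|$ such that
\begin{equation}\label{almost}
\|\psi(\cdot+u)-\psi\|_2^2\leq10^{-3}\|\psi\|_2^2\qquad\text{for every }u\in T-T.
\end{equation}
\end{lemma}

\pf The first two inequalities in (\ref{moments}) follow from convexity and $0\leq g\leq1$. Since $\sum g=|F|$ and $\|g^2\|_p^p=\|\psi\|_2^2$, we have
\[
\|g\|_p\leq|F|^{1/p}\leq2|Z|^{1/p}\leq8\|g^2\|_p.
\]
H\"older's inequality now gives $\sum g^{2p-1}\leq\|g\|_p\|g^2\|_p^{p-1}\leq8\|\psi\|_2^2$.

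Let $m=10^5p$. For an array $\mathbf w=(w_{ij})$ of $\ell=pm$ numbers define
\[
\psi_{\mathbf w}(x)=\prod_{i=1}^p\Bigl(\frac1m\sum_{j=1}^m1_F(x-w_{ij})\Bigr).
\]
Choose the entries independently and uniformly from $W$. The $p$ factors are independent, each with mean $g(x)$ and second moment at most $g(x)^2+g(x)/m$. Hence the expectation of $\|\psi_{\mathbf w}-\psi\|_2^2$ is at most
\[
\|g^2+g/m\|_p^p-\|g^2\|_p^p\leq\bigl((1+8/m)^p-1\bigr)\|\psi\|_2^2\leq\|\psi\|_2^2/8000.
\]
So at least half of the arrays in $W^\ell$ are \emph{good}, meaning that $\|\psi_{\mathbf w}-\psi\|_2^2\leq\|\psi\|_2^2/4000$.

Sort the pairs $(\mathbf w,t)$, with $\mathbf w$ good and $t\in W$, according to the array $\mathbf w-t\in(W-W)^\ell$, where $t$ is subtracted from every entry. We find an array $\mathbf u$ and a set $T\subseteq W$ of the required size such that $\mathbf u+t$ is good for every $t\in T$. Since $\psi_{\mathbf u+t}(x)=\psi_{\mathbf u}(x-t)$, every translate $\psi(\cdot+t)$ with $t\in T$ is within $\|\psi\|_2/\sqrt{4000}$ of $\psi_{\mathbf u}$. The triangle inequality gives (\ref{almost}). \eop

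We now look for a short list of multipliers that detects every angle which is not very small. The powers of $3$ would detect it at least once, but we need a positive proportion of the list to do so, as in an error-correcting code. It is also important that each multiplier is obtained from the previous one by a bounded number of additions.

\begin{lemma}\label{chain}
For every positive integer $r$ there are digits $\omega_{a,i}\in\{0,1\}$, where $1\leq a\leq64$ and $1\leq i\leq2r$, such that the integers defined by
\[
q_{a,0}=0,\qquad q_{a,i}=3q_{a,i-1}+\omega_{a,i}
\]
have the following property. If $\|\xi\|\geq3^{-r}$, then $\|q_{a,i}\xi\|\geq1/30$ for at least $16r$ of the $128r$ pairs $(a,i)$.
\end{lemma}

\pf We can assume that $3^{-r}\leq\xi\leq1/2$. Round $\xi$ to the nearest multiple $\eta$ of $9^{-r}/50$. Then $3^{-r}/2\leq\eta\leq1/2$, and there are at most $25\cdot9^r$ possible values of $\eta$. As $q_{a,i}<9^r/2$, rounding changes $q_{a,i}\xi$ by at most $1/200$. So it is enough to have, for each $\eta$, at least $16r$ pairs with $\|q_{a,i}\eta\|\geq1/24$.

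Choose the digits independently and uniformly, and fix $\eta$. Let $j\geq0$ be the least integer with $3^j\eta\geq1/6$, and put $\beta=3^j\eta$. Then $j<r$ and $1/6\leq\beta\leq1/2$. For $r<i\leq2r$ we can write
\[
q_{a,i}\eta=\sum_{l=1}^i\omega_{a,l}3^{i-l}\eta=y+\omega_{a,i-j}\beta+z,
\]
where $y$ depends only on the digits $\omega_{a,l}$ with $l<i-j$, and $0\leq z\leq\beta/2$. Modulo $1$, the arcs $y+[0,\beta/2]$ and $y+[\beta,3\beta/2]$ are at least $1/12$ apart. One of them is therefore at distance at least $1/24$ from $0$. Thus the earlier digits determine a value of $\omega_{a,i-j}$ which guarantees $\|q_{a,i}\eta\|\geq1/24$, whatever the later digits are.

Reveal the digits of each row in order. The number of pairs $(a,i)$ with $r<i\leq2r$ for which $\omega_{a,i-j}$ takes this value is binomial, with $64r$ trials and probability $1/2$. By Hoeffding's inequality it is less than $16r$ with probability at most $e^{-8r}$. Since $25\cdot9^re^{-8r}<1$, some choice of the digits works for all $\eta$. \eop

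The last lemma is a pigeonhole argument in the spirit of Croot, Ruzsa and Schoen \cite{CRS}.

\begin{lemma}\label{multiples}
Let $|S+S|\leq\sigma|S|$ and $T\subseteq S$, and let the $q_{a,i}$ be as in Lemma~\ref{chain}. There are at least
\[
|T|\left(\frac{|T|}{\sigma^5|S|}\right)^{128r}
\]
numbers $v$ such that $q_{a,i}v\in T-T$ for all $a$ and $i$.
\end{lemma}

\pf Consider the $|T|^{128r+1}$ tuples consisting of an element $t\in T$ and elements $t_{a,i}\in T$, where $1\leq a\leq64$ and $1\leq i\leq2r$. Put $t_{a,0}=0$, and classify the tuples by the $128r$ numbers
\[
t_{a,i}-3t_{a,i-1}-\omega_{a,i}t.
\]
For given $a$ and $i$ this number lies in a fixed set $S-jS$ with $j\leq4$, so it takes at most $\sigma^5|S|$ values. Some class therefore has at least as many tuples as the number in the statement. If two tuples are in the same class and $v=t-t'$, then $t_{a,i}-t'_{a,i}=q_{a,i}v$ by induction on $i$. Fix one tuple of the large class and let the other run through the class. The resulting numbers $v$ are distinct and have the required property. \eop

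\section{The case of a structured sumset}

We combine the four lemmas to find long progressions on which $A$ is dense. The main point is that the exponent below is linear in $\log L$ and does not depend on $\sigma$.

\begin{theorem}\label{dense}
Let $A$ and $S$ be nonempty finite sets with $|S+S|\leq\sigma|S|$ and $\En(A,S)\geq\varepsilon|A||S|^2$, where $0<\varepsilon\leq1$. Let $L\geq2$ be an integer. There is a set $V$ with
\[
|V|\geq(\varepsilon/2\sigma)^{C(\log(2/\varepsilon))^2\log L}\,|S|
\]
and with the following property. For every $v\in V$ there are at least $(\varepsilon/2)^C|A|$ numbers $x$ such that $x+jv\in A$ for at least $\varepsilon L/512$ values of $j\in\{0,\ldots,L-1\}$.
\end{theorem}

\pf Put $\tau=\varepsilon/8$ and take $F,Z,W$ from Lemma~\ref{sift}. As $|F|\leq|A|/\tau$, Lemma~\ref{periods} applies with $p=\lceil2\log(1/\tau)\rceil$. It gives $g$, $\psi$, and a set $T\subseteq S$ with
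\[
|T|\geq\tfrac12(\tau\sigma^{-4})^{\ell+1}|S|,\qquad \ell=10^5p^2.
\]
Let $r$ be the least integer with $3^r\geq4L$, and let $V$ be the set of numbers given by Lemma~\ref{multiples}. Then $V$ has the required size.

Fix $v\in V$, and let $M$ be the averaging operator
\[
M\phi(x)=\frac1L\sum_{j=0}^{L-1}\phi(x+jv).
\]
Write $e(\xi)=e^{2\pi i\xi}$. Translation by $v$ is unitary on square-summable functions. So there is a probability measure $\nu$ on $\mathbb R/\mathbb Z$, the spectral measure of $\psi$, such that
\[
\Bigl\|\sum_jc_j\psi(\cdot+jv)\Bigr\|_2^2=\|\psi\|_2^2\int\Bigl|\sum_jc_je(j\xi)\Bigr|^2d\nu(\xi)
\]
for every finite sequence $(c_j)$. By (\ref{almost}), each of the $128r$ multipliers $q=q_{a,i}$ satisfies
\[
\int|e(q\xi)-1|^2\,d\nu(\xi)\leq10^{-3}.
\]
If $\|\xi\|\geq3^{-r}$, then by Lemma~\ref{chain} the average of $|e(q\xi)-1|^2$ over the multipliers is at least $\frac18(4/30)^2=1/450$. Hence these $\xi$ have $\nu$-measure less than $1/2$. For all other $\xi$ we have $\|\xi\|<1/(4L)$, so $|L^{-1}\sum_{j<L}e(j\xi)|\geq\cos(\pi/4)$. It follows that
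\begin{equation}\label{smooth}
\|M\psi\|_2^2\geq\tfrac14\|\psi\|_2^2.
\end{equation}

It remains to return from $\psi$ to $A$. Put $\varphi=M(g^{2p-1})$. Then $0\leq\varphi\leq1$ and $\sum\varphi=\sum g^{2p-1}$. The Cauchy--Schwarz inequality gives $(M\psi)^2\leq\varphi\cdot Mg$ pointwise. By (\ref{smooth}) and (\ref{moments}),
\[
\sum_x\varphi(x)Mg(x)\geq\frac1{32}\sum_x\varphi(x).
\]
Since $1_F\leq f/\tau$, the value $\tau g(x)$ is at most the average of $1_A(x+s-w)$ over $s\in S$ and $w\in W$. So for some $u=s-w$ we have
\[
\sum_x\varphi(x)\,M1_A(x+u)\geq\frac\tau{32}\sum_x\varphi(x).
\]
Let $X$ be the set of those $x$ for which $M1_A(x+u)\geq\tau/64=\varepsilon/512$. Using (\ref{moments}) again,
\[
|X|\geq\sum_{x\in X}\varphi(x)\geq\frac\tau{64}\sum_x\varphi(x)\geq\frac\tau{64}\,4^{-p}|Z|\geq\frac{\tau^6}{256}|A|.
\]
The elements of $X+u$ are the numbers we wanted. \eop

\begin{lemma}\label{count}
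Let $k\geq3$ and $K\geq1$, and let $A$ be nonempty. Suppose that $|S+S|\leq\sigma|S|$, $\En(A,S)\geq|A||S|^2/(4K^2)$, and $|S|\geq(2K\sigma)^{C\Gamma}$. Then $A$ contains at least $|A||S|(2K\sigma)^{-C\Gamma}$ arithmetic progressions of length $k$.
\end{lemma}

\pf Apply Theorem~\ref{dense} with $\varepsilon=1/(4K^2)$ and $L=N_k(2^{-11}K^{-2})$. It gives $|V|\geq|S|(2K\sigma)^{-O(\Gamma)}$. If $C$ is large, then $|V|\geq2$, so at least half of the elements of $V$ are nonzero. Every pair $(x,v)$ from the theorem with $v\neq0$ yields a $k$-term progression in $A$, with first term $x+jv$ and difference $j'v$ for some $0\leq j<L$ and $0<j'<L$. The first term, the difference, $j$ and $j'$ determine $(x,v)$, so a progression arises from at most $2L^2$ pairs. We obtain at least $(\varepsilon/2)^C|A||V|/(4L^2)$ progressions. This is enough, as $L\leq2^\Gamma$. \eop

{\bf Proof of Theorem~\ref{structured}.} Let $n=|A|$. For $b\in A$ the number $|S|f(-b)$ is at least the degree of $b$. Hence $\sum_{b\in A}f(-b)\geq nD/|S|\geq n/K$, and the Cauchy--Schwarz inequality gives $\En(A,S)\geq n|S|^2/K^2$. Since $|S|\geq D$, Lemma~\ref{count} applies. \eop

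\section{The general case}

In Theorem~\ref{main} nothing is assumed about the structure of $A+_GA$. We find a structured part of it using the Balog--Szemer\'edi--Gowers theorem \cite{GO,TV} in the following form. If $\kappa\geq2$ and $\En(X,X)\geq|X|^3/\kappa$, then there is a set $S\subseteq X$ with $|S|\geq\kappa^{-C}|X|$ and $|S+S|\leq\kappa^C|S|$. We apply it to the sums and not to $A$. Its polynomial losses then affect $\sigma$ but leave $K$ unchanged.

\medskip
{\bf Proof of Theorem~\ref{main}.} There are $nD$ ordered pairs of adjacent vertices. Call a number \emph{popular} if it is the sum of at least $n/(2K)$ of these pairs, and let $X$ be the set of popular numbers. The other sums account for at most $nD/2$ pairs, and no sum accounts for more than $n$. Therefore $|X|\geq D/2$.

For every nonempty $S\subseteq X$ we have $\sum_{b\in A}f_{A,S}(-b)\geq n/(2K)$. By the Cauchy--Schwarz inequality,
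\begin{equation}\label{hereditary}
\En(A,S)\geq\frac{n|S|^2}{4K^2}.
\end{equation}
The same inequality also gives $\En(A,X)^2\leq\En(A,A)\En(X,X)\leq n^3\En(X,X)$. Put $\lambda=2Kn/D\geq2$. Taking $S=X$ in (\ref{hereditary}), we get
\[
\En(X,X)\geq\frac{|X|^4}{16K^4n}\geq\frac{D|X|^3}{32K^4n}\geq\lambda^{-5}|X|^3.
\]
So there is a set $S\subseteq X$ with $|S|\geq\lambda^{-C_1}D$ and $|S+S|\leq\sigma|S|$, where $\sigma=\lambda^{C_1}$ and $C_1$ is an absolute constant. This set satisfies (\ref{hereditary}), and $2K\sigma\leq\lambda^{C_1+1}$.

Let $C_0$ be the constant of Lemma~\ref{count}, and put $C=C_1+C_0(C_1+1)$. Since $\Gamma\geq1$, the hypothesis $D\geq\lambda^{C\Gamma}$ implies $|S|\geq(2K\sigma)^{C_0\Gamma}$. The lemma now gives at least $nD\lambda^{-C\Gamma}$ progressions. \eop

\section{Lattices and spheres}

The construction for Theorem~\ref{example} starts from the spheres of Behrend \cite{BE} and Rankin \cite{RK}, but replaces the integer grid by a dense lattice packing. The shells will be too thin to contain a progression of lattice points, yet thick enough to be partly preserved by exponentially many lattice translations. We need the following form of Rankin's theorem; see \cite{LL} and \cite[Theorem~1]{OB}.

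\begin{theorem}\label{rankin}\cite{RK,LL,OB}
Let $k\geq3$ and $h=\lceil\log k\rceil-1$. For every $N\geq2$ there is a set $Y\subseteq\{0,\ldots,N-1\}$ with $|Y|\geq N2^{-O_k((\log N)^{1/h})}$, such that no nonconstant polynomial $P$ of degree at most $2$ has all of $P(1),\ldots,P(k)$ in $Y$.
\end{theorem}

For $k=3$ and $k=4$ a single point will do.

\medskip
{\bf Proof of Theorem~\ref{example}.} Let $L=\lfloor2^{\gamma(\log K)^h}\rfloor$, where $\gamma>0$ is small in terms of $k$. By taking $K_k$ large we can assume that $L\geq20$ and that $d$ is large.

By the Minkowski--Hlawka theorem \cite{HL} there is a lattice $\Lambda\subset\mathbb R^d$ whose determinant is the volume of the unit ball and whose nonzero vectors have length at least $1$. Comparing volumes, a ball of radius $\rho$ contains at most $(2\rho+1)^d$ points of $\Lambda$. By averaging, some ball of radius $L/2$ contains at least $(L/2)^d$ points of $\Lambda$. Taking differences, so does the ball of radius $L$ about the origin. Hence the set
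\[
S_0=\{s\in\Lambda:L/20\leq|s|\leq L\}
\]
satisfies
\[
|S_0|\geq(L/2)^d-(L/10+1)^d\geq\tfrac12(L/2)^d,\qquad |S_0+S_0|\leq(5L)^d\leq20^d|S_0|.
\]
Take $Y$ from Theorem~\ref{rankin} with $N=L^2$, and put
\[
R=L\sqrt d,\qquad Y'=Y+[0,1/8],\qquad \Omega=\{x\in\mathbb R^d:R^2-|x|^2\in Y'\}.
\]

First we check that $\Omega$ contains no $k$-term progression with difference $v\in\Lambda\setminus\{0\}$. Suppose that $R^2-|x+jv|^2\in y_j+[0,1/8]$ with $y_j\in Y$, for $j=1,\ldots,k$. The second differences of the sequence $(y_j)$ are integers within $1/4$ of $-2|v|^2\leq-2$. So they are all equal to the same negative integer. Then the $y_j$ are the values of a quadratic polynomial, contrary to the choice of $Y$.

Next we show that
\begin{equation}\label{overlap}
\operatorname{vol}\bigl(\Omega\cap(\Omega-s)\bigr)\geq\operatorname{vol}(\Omega)/K\qquad\text{for every }s\in S_0.
\end{equation}
The set $\Omega$ is a union of spheres about the origin, with radii $\rho$ satisfying $R^2-L^2\leq\rho^2\leq R^2$. Let $x$ be a uniform random point of one of them, and let $u$ be the cosine of the angle between $x$ and $s$. The density of $u$ is proportional to $(1-u^2)^{(d-3)/2}$. For large $d$ it is at least $c_0\sqrt d$ on the interval $|u|\leq40/\sqrt d$, with an absolute constant $c_0>0$. Now $x+s\in\Omega$ exactly when
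\[
2\rho|s|u\in R^2-\rho^2-|s|^2-Y'.
\]
The set on the right has measure $|Y|/8$ and lies in $[-2L^2,L^2]$. Also $L^2\sqrt d/20\leq2\rho|s|\leq2L^2\sqrt d$. So the admissible values of $u$ lie in the interval $|u|\leq40/\sqrt d$, and they form a set of measure at least $|Y|/(16L^2\sqrt d)$. The probability that $x+s\in\Omega$ is therefore at least $c_0|Y|/(16L^2)$. This is at least $1/K$ if $\gamma$ is small and $K_k$ is large, which proves (\ref{overlap}).

Sum (\ref{overlap}) over $S_0$ and average over the translates of $\Lambda$. We find a point $y$ for which $A_0=(\Omega-y)\cap\Lambda$ is nonempty and there are at least $|A_0||S_0|/K$ pairs $(a,s)\in A_0\times S_0$ with $a+s\in A_0$. In $\Lambda\times\mathbb Z$ let
\[
A=\bigl(A_0\times\{0\}\bigr)\cup\bigl((-A_0)\times\{1\}\bigr),\qquad S=S_0\times\{1\}.
\]
For each of the pairs above, join $(a+s,0)$ to $(-a,1)$. This defines a graph $G$ with $A+_GA\subseteq S$ and $D\geq|S|/K$. A $k$-term progression in $A$ would have constant last coordinate, so there is none. Since $K\leq2^d$,
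\[
D\geq\frac{(L/2)^d}{2K}\geq(L/8)^d,\qquad n=2|A_0|\leq2(3L\sqrt d)^d.
\]
Thus $n/D\leq2(24\sqrt d)^d\leq d^d$, and $D$ has the required size with $c_k=\gamma/2$, provided that $K_k$ is large. Finally, apply a homomorphism from $\Lambda\times\mathbb Z\cong\mathbb Z^{d+1}$ to $\mathbb Z$ which is injective on a sufficiently large box. It preserves all these properties. \eop

\section{$G=K_{n,m}$}

For complete bipartite graphs the Balog--Szemer\'edi--Gowers theorem is not needed. We get a counterpart of Ruzsa's theorem \cite{RU} in which one summand can be smaller than the other by a power of $n$.

\begin{theorem}\label{bipartite}
Let $k\geq3$ and $K\geq1$, and let $|A|=n\geq m=|B|\geq1$. If $|A+B|\leq Kn$ and $m\geq(2Kn/m)^{C\Gamma}$, then $A$ contains a $k$-term arithmetic progression.
\end{theorem}

\pf The Cauchy--Schwarz inequality gives $\En(A,B)\geq n^2m^2/|A+B|\geq nm^2/K$, and the Pl\"unnecke--Ruzsa inequality gives $|B+B|\leq K^2n$. Apply Lemma~\ref{count} with $S=B$ and $\sigma=K^2n/m$, noting that $2K\sigma\leq(2Kn/m)^3$. \eop

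Even in this case we do not know whether $m\geq n^\varepsilon$ is enough. For general graphs, Theorems~\ref{main} and~\ref{example} leave the following question open.

\begin{problem}
Fix $K$, $k$ and $\varepsilon>0$, and let $n$ be large. Do $|A+_GA|\leq KD$ and $D\geq n^\varepsilon$ force a $k$-term arithmetic progression in $A$? Can $\varepsilon$ even be replaced by $O_{K,k}(1/\log\log n)$?
\end{problem}

\end{document}
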